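\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\I{\mathbb{I}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\wI{\I_\circ}
\def\bI{\I_\bullet}
\def\bw{w_\bullet}
\def\bs{\mathbf{r}}
\def\bbw{\boldsymbol{w}}
\def\U{\mathrm{U}}
\def\Ui{\mathrm{U}^\imath}
\def\TT{\mathbf{T}}
\DeclareMathOperator{\lt}{lt}

\begin{document}

\title[Integrality of relative braid group symmetries]{Integrality of relative braid group symmetries via parabolic Verma modules}
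\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\U,\Ui)$ be a quantum symmetric pair of finite type. Song and Zhang proved that the localized De Concini--Kac--Procesi form of $\Ui$ is stable under the relative braid group and has a PBW basis. Their argument runs through the Satake diagrams of ranks one and two. We give a short uniform proof, which needs no formula for the relative braid group symmetries on any generator. The point is that a lattice in a parabolic Verma module detects integrality in $\Ui$ and is stable under the quasi $K$-matrices. Both facts follow from one elementary decomposition of the integral form of $\U$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\U$ be the quantum group of a complex semisimple Lie algebra, and put $\A=\Z[q^{\pm1/2}]$. The De Concini--Kac--Procesi form $\U_\A$ quantizes the dual Poisson--Lie group $G^*$. It is stable under Lusztig's symmetries $T_i$ and has a PBW basis \cite{DCP93}.

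For a quantum symmetric pair $(\U,\Ui)$ in the sense of Letzter \cite{Let99}, Song \cite{So24} showed that $\Ui\cap\U_\A$ quantizes a Poisson homogeneous space $K^\perp\backslash G^*$. Over the ground field, Wang and Zhang \cite{WZ23} constructed relative braid group symmetries $\TT_i$ of $\Ui$, and Lu, Yang and Zhang \cite{LYZ24} used them to build PBW bases. Song and Zhang \cite{SZ25} proved that both structures exist over a localization $\A'$ of $\A$. This has since been applied to representations at roots of unity \cite{SZ26}.

\subsection{Goal}
We give a simpler proof of the theorem of Song and Zhang, over the same ring $\A'$ and for the same parameters. No result proved in \cite{SZ25} is used.

\subsection{Braid group actions on the integral form}
Write $\Ui_{\A'}=\Ui\cap\U_{\A'}$. The ring $\A'$ is recalled in Section~\ref{sec:qsp}.

\begin{thmintro}[Theorems~\ref{thm:braid} and \ref{thm:PBW}; {\cite[Theorem 1]{SZ25}}]\label{thm:1}
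The following hold for every quantum symmetric pair of finite type.
\begin{itemize}
\item[(1)] Each $\TT_i$ restricts to an automorphism of $\Ui_{\A'}$.
\item[(2)] The $\A'$-module $\Ui_{\A'}$ has a rescaled PBW basis. Hence the algebra $\Ui_{\A'}$ is generated by finitely many root vectors and Cartan elements.
\end{itemize}
\end{thmintro}

The proof in \cite{SZ25} starts from Sugawara's expression of root vectors as iterated $q$-commutators \cite{Su23}, and tracks the denominators in its proof. From this it derives generators for $\Ui_{\A'}$ under products and rescaled $q$-commutators. It then checks the image of each generator under $\TT_i$, using explicit formulas for the fourteen types of Satake diagrams of rank two. For the PBW basis, the eight types of rank one are treated in turn.

We treat all $x\in\Ui_{\A'}$ at once. Let $v$ be the generator of a universal parabolic Verma module, and let $\Upsilon_i$ be the rank one quasi $K$-matrix. Applied to $v$, the relation that defines $\TT_i$ reads
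\[
\TT_i^{-1}(x)\,v=\Upsilon_i\,T_{\bs_i}^{-1}(x)\,v .
\]
The element $T_{\bs_i}^{-1}(x)$ is integral. So two facts are enough: $\Upsilon_i$ preserves the lattice $\U_{\A'}v$, and an element of $\Ui$ that sends $v$ into this lattice is integral. Both follow from Proposition~\ref{prop:iwasawa}, an integral Iwasawa decomposition that is valid for \emph{any} integral perturbation of the generators $F_j$ by the positive Borel subalgebra. It is proved with the Leibniz and Jacobi identities, and it also supplies the rank one root vectors.

Several ideas come from earlier work. The use of rescaled commutators is due to Song and Zhang, and Proposition~\ref{prop:criterion} is a variant of \cite[Propositions 3.4 and 3.5]{SZ25} with a different proof. The map $x\mapsto xv$ is a form of the Letzter map \cite{Let19,KY21}, and the Iwasawa decomposition over the field is in \cite{Let99,Ko14}. For Lusztig's integral form, Bao and Wang \cite{BW21} showed that the quasi $K$-matrix preserves a lattice by moving it past generators to a highest weight vector, and Lemma~\ref{lem:K} follows this pattern. Quasi $K$-matrices are used in \cite[Section 6]{LYZ24} to prove braid invariance of the Lusztig-type form. We do not use these integrality results. We do take from \cite{WZ23} the existence of $\TT_i$ over the field, which is proved there type by type and which the statement of Theorem~\ref{thm:1} presupposes.

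\subsection{Braid group actions on the Poisson algebra}
As in \cite{SZ25}, specializing at $q^{1/2}=1$ gives the following.

\begin{thmintro}[Theorem~\ref{thm:poisson}; {\cite[Theorem 2]{SZ25}}]\label{thm:2}
The $\TT_i$ specialize to Poisson automorphisms of $K^\perp\backslash G^*$ that satisfy the braid relations of the relative Weyl group.
\end{thmintro}

We do not revisit the geometric description of these automorphisms in quasi-split type \cite[Theorem 3]{SZ25}, nor the question whether $\A'$ can be replaced by $\A$.

\subsection{Organization}
Section~\ref{sec:pre} states the known results that we use. Theorem~\ref{thm:1} is proved in Section~\ref{sec:int}, and Theorem~\ref{thm:2} in Section~\ref{sec:poisson}.

\section{Preliminaries}\label{sec:pre}

Our normalizations are those of \cite{SZ25}. Subalgebras contain $1$, and a product of submodules means the span of the products of their elements.

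\subsection{Quantum groups}
Let $(a_{ij})_{i,j\in\I}$ be a Cartan matrix of finite type, with symmetrizing integers $\varepsilon_i$, simple roots $\alpha_i$, simple coroots $h_i$, positive roots $\cR^+$ and Weyl group $W$. Put $\cR^+(w)=\cR^+\cap w(-\cR^+)$ and $q_i=q^{\varepsilon_i}$. We write $[r]$ and $[r]_i$ for the quantum integers in $q$ and $q_i$, and $[x,y]_t=xy-tyx$.

Let $\U$ be the quantum group over $\C(q^{1/2})$ with Lusztig's generators $\mathbf E_i,\mathbf F_i,K_i^{\pm1}$. We use the rescaled generators
\[
E_i=q_i^{-1/2}(q_i^{-1}-q_i)\mathbf E_i,\qquad F_i=q_i^{1/2}(q_i-q_i^{-1})\mathbf F_i,
\]
so that $[E_i,F_j]=\delta_{ij}(q_i-q_i^{-1})(K_i^{-1}-K_i)$. Write $\U=\U^-\U^0\U^+$ and $\U^{\ge0}=\U^0\U^+$. We give $F_i$, $E_i$, $K_i$ the \emph{weights} $\alpha_i$, $-\alpha_i$, $0$ in the root lattice $\Z\I$. Let $\sigma$ be the anti-involution of $\U$ that fixes $E_i,F_i$ and inverts $K_i$.

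Lusztig's symmetries $T_i=T''_{i,+1}$ \cite[Chapter 37]{Lus93} satisfy $\sigma T_i\sigma=T_i^{-1}$, and are given by
\begin{gather}
T_i(K_\mu)=K_{s_i\mu},\qquad T_i(E_i)=q_i^{-1}F_iK_i,\qquad T_i(F_i)=q_iK_i^{-1}E_i,\label{eq:T1}\\
T_i(X_j)=\frac{q_i^{-r/2}}{[r]_i!\,(q_i-q_i^{-1})^r}
\Big[\cdots\big[[X_j,X_i]_{q_i^{r}},X_i\big]_{q_i^{r-2}},\dots,X_i\Big]_{q_i^{2-r}}.\label{eq:T2}
\end{gather}
Here $X\in\{E,F\}$, $j\ne i$, and there are $r=-a_{ij}$ brackets. Formula \eqref{eq:T2} is the usual sum, factored by the $q$-binomial theorem.

A reduced expression $w=s_{j_1}\cdots s_{j_l}$ defines root vectors $T_{j_1}\cdots T_{j_{k-1}}(F_{j_k})$ and $T_{j_1}\cdots T_{j_{k-1}}(E_{j_k})$, indexed by $\cR^+(w)$. For the longest element $w_0$, let $\U_\A^-$ and $\U_\A^+$ be the $\A$-spans of the ordered monomials in these two families. Let $\U^0_\A=\A[K_i^{\pm1}\mid i\in\I]$.

\begin{proposition}[{\cite[\S12]{DCP93}, \cite{BG17}}]\label{prop:DCP}
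The modules $\U_\A^\pm$ are subalgebras, independent of the reduced expression. The product
$\U_\A=\U^-_\A\U^0_\A\U^+_\A\cong\U^-_\A\otimes\U^0_\A\otimes\U^+_\A$
is an $\A$-subalgebra of $\U$. It is stable under all $T_i^{\pm1}$, and $xy-yx\in(q-1)\U_\A$ for $x,y\in\U_\A$.
\end{proposition}

The integral form of the quantum group attached to a subset of $\I$ is its intersection with $\U_\A$. To see this, begin the expression of $w_0$ with the longest element for that subset.

\subsection{Quantum symmetric pairs}\label{sec:qsp}
Let $(\I=\bI\cup\wI,\tau)$ be a Satake diagram \cite{Ko14}. Let $W_\bullet$, $\bw$, $\cR_\bullet^+$ and $\U^+_\bullet$ be the Weyl group, longest element, positive roots and positive subalgebra attached to $\bI$. The involution $\theta=-\bw\tau$ of $\Z\I$ fixes $\Z\bI$ pointwise. Let $Y^\imath$ be its fixed lattice. Given signs $c_i$ for $i\in\wI$, put
\[
B_i=F_i-c_i\,q_i^{-\langle h_i,\bw\alpha_{\tau i}\rangle/2}\,T_{\bw}(E_{\tau i})K_i^{-1},\qquad k_i=K_iK_{\tau i}^{-1}\qquad(i\in\wI),
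\]
and $B_j=F_j$ for $j\in\bI$. The $\imath$quantum group $\Ui$ is the subalgebra of $\U$ generated by
\[
\G=\{B_i,\ k_i^{\pm1}\mid i\in\wI\}\cup\{E_j,\ F_j,\ K_j^{\pm1}\mid j\in\bI\}.
\]
The Cartan elements in $\G$ generate the subalgebra $\U^{\imath0}$ with basis $K_\mu$, $\mu\in Y^\imath$.

We call the signs \emph{distinguished} if all $c_i=-1$. The signs in \cite{SZ25} can differ from these only at pairs $\{i,\tau i\}$ with $\tau i\ne i$ and $\bw\alpha_i\neq\alpha_i$. Such a pair is joined by a chain of $n-2$ black vertices, forming a subdiagram of type AIV$_n$, and there one requires $c_ic_{\tau i}=(-1)^n$. We allow both choices of signs.

Let $\A'\subset\C(q^{1/2})$ be obtained from $\A$ by inverting $1+q$ and all $[\varepsilon_i]!$, and adjoining $\sqrt{(-1)^n}$ for each subdiagram of type AIV$_n$. Define $\U_{\A'}$, $\U_{\A'}^\pm$, $\U^0_{\A'}$ by extension of scalars, and put
\[
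\U^{\ge0}_{\A'}=\U^{\geq0}\cap\U_{\A'}=\U^0_{\A'}\U^+_{\A'},\qquad \Ui_{\A'}=\Ui\cap\U_{\A'}.
\]
The latter equals the form $\A'\otimes_\A(\Ui\cap\U_\A)$ of \cite{SZ25}, because $\Ui$ is defined over $\mathbb Q(q^{1/2})$ and $\A'$ is a localization of $\A$ or of $\A[\sqrt{-1}]$.

Define $d:\Z\I\to\Z$ by $d(\alpha_i)=1$ for $i\in\wI$ and $d(\alpha_j)=0$ for $j\in\bI$. An element of weight $\mu$ has \emph{degree} $d(\mu)$. The \emph{leading term} $\lt(x)$ of a nonzero $x\in\U$ is its nonzero component of highest degree. For example, $\lt(B_j)=F_j$. For a word $J=(j_1,\dots,j_m)$ in $\I$, put $F_J=F_{j_1}\cdots F_{j_m}$ and $B_J=B_{j_1}\cdots B_{j_m}$.

\begin{proposition}[{\cite[Proposition 6.2]{Ko14}}]
If $\{F_J\}_{J\in\mathcal J}$ is a basis of $\U^-$, then $\{B_J\}_{J\in\mathcal J}$ is a basis of $\Ui$ as a left $\U_\bullet^+\U^{\imath0}$-module.
\end{proposition}

Let $\U_P$ be the subalgebra $\U^+_\bullet\U^{\imath0}\U^-=\U^-\U^+_\bullet\U^{\imath0}$. Expand a nonzero $x\in\Ui$ as $\sum_J a_JB_J$ in this basis, and let $e$ be the largest degree of an $F_J$ with $a_J\ne0$. By the triangular decomposition,
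\begin{equation}\label{eq:lt}
\lt(x)=\sum_{\deg F_J=e}a_JF_J\ \in\ \U_P .
\end{equation}

\subsection{Relative braid group action}\label{sec:braid}
For $i\in\wI$, the subset $\I_{\bullet,i}=\bI\cup\{i,\tau i\}$ is a Satake diagram of rank one. Let $\Ui_i\subset\Ui$ be its $\imath$quantum group and $w_{\bullet,i}$ its longest element. The involutions $\bs_i=w_{\bullet,i}\bw$ are the Coxeter generators of the relative Weyl group $W^\circ$. This group commutes with $\theta$ and permutes the black simple roots. Its longest element $\bbw_0$ satisfies $w_0=\bbw_0\bw$ and $\cR^+(\bbw_0)=\cR^+\setminus\cR^+_\bullet$. A reduced expression in $W^\circ$ becomes one in $W$ when each $\bs_i$ is written out as a reduced word. See \cite[\S2]{DK19} for these facts.

Identities involving the formal sum $\Upsilon_i$ below are read weight by weight.

\begin{proposition}[\cite{WZ23}]\label{prop:WZ}
Suppose that the signs are distinguished, and let $i\in\wI$.
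\begin{itemize}
\item[(1)] There is a formal sum $\Upsilon_i=\sum_\mu\Upsilon_i^\mu$ over the $\mu\in\N\I_{\bullet,i}$ with $\theta\mu=-\mu$, where $\Upsilon_i^\mu\in\U^+$ has weight $-\mu$ and $\Upsilon_i^0=1$, such that
\[
B_j\Upsilon_i=\Upsilon_i\,\sigma(B_j)\qquad(j\in\I_{\bullet,i}).
\]
\item[(2)] There is a unique automorphism $\TT_i$ of $\Ui$ such that
\begin{equation}\label{eq:inter}
\TT_i^{-1}(x)\,\Upsilon_i=\Upsilon_i\,T_{\bs_i}^{-1}(x)\qquad(x\in\Ui).
\end{equation}
These automorphisms satisfy the braid relations of $W^\circ$.
\item[(3)] There is an anti-involution $\sigma^\imath$ of $\Ui$ that fixes every $B_j$ and agrees with $\sigma$ on $\U_\bullet^+\U^{\imath0}$. It satisfies $\TT_i=\sigma^\imath\TT_i^{-1}\sigma^\imath$.
\end{itemize}
\end{proposition}

These are \cite[Theorems 3.6, B, C, F and Proposition 3.12]{WZ23}, with $\TT_i=\TT''_{i,+1}$, after central reduction at the distinguished parameter. That reduction turns the rescaled Lusztig symmetries used there into the $T_j$.

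For the other signs, $\TT_j$ is by definition $\phi\,\TT_j^\diamond\phi^{-1}$ \cite[\S9.4]{WZ23}. Here $\diamond$ refers to the distinguished signs, and $\phi:\Ui_\diamond\to\Ui$ is an isomorphism that multiplies each generator in $\G$ by a scalar. The scalars are $1$ except at the pairs $\{i,\tau i\}$ of type AIV$_n$. There $B_i$ and $B_{\tau i}$ are multiplied by a fourth root $t$ of $(-1)^n$, and $k_i$ by a square root of $(-1)^n$.

\section{Integrality of the symmetries and PBW bases}\label{sec:int}

\subsection{An integral Iwasawa decomposition}
For $x,y\in\U$ put
\[
\{x,y\}=\frac{xy-yx}{q-1}.
\]
Call an $\A'$-subalgebra of $\U$ \emph{closed} if it is stable under this bracket. Let $\langle X\rangle$ be the smallest closed subalgebra containing a set $X$. By Proposition~\ref{prop:DCP}, the algebras $\U_{\A'}$, $\U^{\ge0}_{\A'}$ and $\Ui_{\A'}$ are closed. Since $[x,y]_{q^a}=(q-1)\{x,y\}+(1-q^a)yx$, and $(q_i-q_i^{-1})/(q-1)=q^{-1}(1+q)[\varepsilon_i]$ is a unit of $\A'$, we have
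\begin{equation}\label{eq:qcom}
\frac{[x,y]_{q^a}}{q_i-q_i^{-1}}\in\langle x,y\rangle\qquad(a\in\Z,\ i\in\I).
\end{equation}

\begin{lemma}\label{lem:gen}
We have $\U_{\A'}=\langle E_j,F_j,K_j^{\pm1}\mid j\in\I\rangle$. In particular, $\sigma$ preserves $\U_{\A'}$.
\end{lemma}

\begin{proof}
The factor $[r]_i!$ in \eqref{eq:T2} is a unit. Indeed, if $r\ge2$, then $\varepsilon_j=r\varepsilon_i$, so $[s]_i=[s\varepsilon_i]/[\varepsilon_i]$ divides $[\varepsilon_j]!$ for $1\le s\le r$. By \eqref{eq:T1}, \eqref{eq:T2} and \eqref{eq:qcom}, each $T_i$ therefore maps the right-hand side into itself. So the right-hand side contains all root vectors, and hence $\U_{\A'}$. The other inclusion holds because $\U_{\A'}$ is closed.
\end{proof}

\begin{proposition}\label{prop:iwasawa}
For any elements $b_j\in F_j+\U^{\ge0}_{\A'}$, $j\in\I$, we have
\[
\U_{\A'}=\langle b_j\mid j\in\I\rangle\;\U^{\ge0}_{\A'}.
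\]
\end{proposition}

\begin{proof}
Put $N=\langle b_j\mid j\in\I\rangle$, $H=\U_{\A'}^{\ge0}$ and $V=NH\subset\U_{\A'}$. Consider
\[
S=\{x\in\U\mid xV\subset V\text{ and }\{x,V\}\subset V\}.
\]
As $xz-zx=(q-1)\{x,z\}$, we get the same set if we replace $xV$ by $Vx$. The identities
\begin{gather*}
\{xy,z\}=x\{y,z\}+\{x,z\}y,\qquad \{x,y\}z=\{x,yz\}-y\{x,z\},\\
\{\{x,y\},z\}=\{x,\{y,z\}\}-\{y,\{x,z\}\},
\end{gather*}
for $x,y\in S$ and $z\in V$, show that $S$ is a closed subalgebra.

Let $h,h'\in H$ and $n\in N$. The defining relations of $\U$ give $\{b_j,h\}\in\U^{\ge0}+F_j\U^{\ge0}$. This element also lies in $\U_{\A'}$, so by Proposition~\ref{prop:DCP} it lies in $H+F_jH=H+b_jH\subset V$. Thus
\[
\{b_j,nh\}=\{b_j,n\}h+n\{b_j,h\}\in V .
\]
Since also $b_jV\subset V$, we get $b_j\in S$, and so $N\subset S$. In particular $\{N,H\}\subset V$, whence
\[
\{h,nh'\}=\{h,n\}h'+n\{h,h'\}\in V .
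\]
Since also $Vh\subset V$, we get $H\subset S$.

Now $S$ contains all $E_j$, $F_j$, $K_j^{\pm1}$, so it contains $\U_{\A'}$ by Lemma~\ref{lem:gen}. Finally $S\subset V$, because $1\in V$.
\end{proof}

\subsection{An integrality criterion}
Let $\U^+_{<0}$ be the part of $\U^+$ of negative degree. It is an ideal of $\U^+$ with complement $\U_\bullet^+$. Consider the graded left $\U$-module
\[
M=\U/\U\,\U^+_{<0},
\]
let $v$ be the class of $1$, and put $M_{\A'}=\U_{\A'}v$. By the triangular decomposition, $u\mapsto uv$ is a bijection $\U^-\U^+_\bullet\U^0\to M$. In particular, $M$ is zero in negative degrees. Fix a set $\Lambda\ni0$ of representatives for $\Z\I/Y^\imath$, so that
\begin{equation}\label{eq:M}
\U^-\U^+_\bullet\U^0=\bigoplus_{\nu\in\Lambda}\U_PK_\nu .
\end{equation}

\begin{proposition}\label{prop:criterion}
\leavevmode
\begin{itemize}
\item[(1)] We have $\langle\G\rangle=\Ui_{\A'}=\{x\in\Ui\mid xv\in M_{\A'}\}$.
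\item[(2)] Every nonzero homogeneous $u\in\U_P\cap\U_{\A'}$ is the leading term of an element of $\Ui_{\A'}$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider a finite sum
\begin{equation}\label{eq:exp}
m=\sum_{\nu\in\Lambda}x_\nu K_\nu v,\qquad x_\nu\in\Ui .
\end{equation}
If the $x_\nu$ are not all zero, let $e$ be the highest degree occurring in them, and let $u_\nu$ be the component of $x_\nu$ of degree $e$. Then $u_\nu\in\U_P$ by \eqref{eq:lt}. By \eqref{eq:M}, the vector $\sum_\nu u_\nu K_\nu v$ is nonzero, so it is the top component of $m$. It follows that $m$ determines the $x_\nu$.

Lemma~\ref{lem:gen} for $\bI$ gives $\U_\bullet^+\cap\U_{\A'}\subset\langle\G\rangle$. Hence Proposition~\ref{prop:iwasawa} with $b_j=B_j$ gives
\[
M_{\A'}=\langle B_j\mid j\in\I\rangle\,(\U^+_\bullet\cap\U_{\A'})\,\U^0_{\A'}\,v\subset\sum_{\nu\in\Lambda}\langle\G\rangle K_\nu v .
\]
So every $m\in M_{\A'}$ has an expansion \eqref{eq:exp} with all $x_\nu\in\langle\G\rangle$.

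If $x\in\Ui$ and $m=xv\in M_{\A'}$, uniqueness gives $x=x_0\in\langle\G\rangle$. This proves (1), since the inclusions from left to right are clear. For (2), take $m=uv$. Comparing top components gives $\lt(x_0)=u$.
\end{proof}

\subsection{Integrality of the symmetries}
Since $\theta$ fixes $\Z\bI$, a weight $\mu$ with $\theta\mu=-\mu$ is determined by its coefficients at the white vertices. Hence $\Upsilon_i-1$ has only terms of negative degree, and finitely many in each degree. So $\Upsilon_i$ acts on $M$. It fixes the vectors of degree zero, and in particular those in $\U^{\ge0}v$.

\begin{lemma}\label{lem:K}
For the distinguished signs and any $i\in\wI$, we have $\Upsilon_iM_{\A'}\subset M_{\A'}$.
\end{lemma}

\begin{proof}
The set $C=\{y\in\U\mid\Upsilon_i\,y\in\U_{\A'}\Upsilon_i\}$ is a closed subalgebra, because $\U_{\A'}$ is one. For $j\in\I_{\bullet,i}$, it contains $b_j:=\sigma(B_j)$ by Proposition~\ref{prop:WZ}(1). For $j\notin\I_{\bullet,i}$, it contains $b_j:=F_j$, which commutes with $\Upsilon_i$ because $\Upsilon_i$ does not involve $E_j$. In both cases $b_j\in F_j+\U^{\geq0}_{\A'}$. By Proposition~\ref{prop:iwasawa},
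\[
\Upsilon_iM_{\A'}\subset\Upsilon_i\,C\,\U_{\A'}^{\ge0}v\subset\U_{\A'}\Upsilon_i\,\U_{\A'}^{\ge0}v=M_{\A'}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:braid}
For every $i\in\wI$, we have $\TT_i(\Ui_{\A'})=\Ui_{\A'}$.
\end{theorem}

\begin{proof}
Take first the distinguished signs, and let $x\in\Ui_{\A'}$. Then $T_{\bs_i}^{-1}(x)\in\U_{\A'}$. Applying \eqref{eq:inter} to $v=\Upsilon_iv$ and using Lemma~\ref{lem:K}, we get
\[
\TT_i^{-1}(x)\,v=\Upsilon_i\,T_{\bs_i}^{-1}(x)\,v\in M_{\A'}.
\]
So $\TT_i^{-1}(x)\in\Ui_{\A'}$ by Proposition~\ref{prop:criterion}(1). The anti-involution $\sigma^\imath$ permutes $\G$, so it preserves $\langle\G\rangle=\Ui_{\A'}$. Hence $\TT_i=\sigma^\imath\TT_i^{-1}\sigma^\imath$ preserves $\Ui_{\A'}$ too.

To pass to the other signs, we only need to remove the fourth root $t$ from the isomorphism $\phi$ of Section~\ref{sec:braid}. For a pair $\{i,\tau i\}$ of type AIV$_n$, let $\lambda(\mu)$ be the coefficient of $\alpha_i$ in $\mu$ minus that of $\alpha_{\tau i}$. Then $\lambda\theta=\lambda$, and $\lambda\bs_j=\lambda$ for all $j\in\wI$. The latter is clear for $j\ne i,\tau i$, while $\bs_i$ is the reflection in the root $\alpha_i+\dots+\alpha_{\tau i}\in\ker\lambda$. Let $\delta$ be the automorphism of $\U$ that acts in weight $\mu$ by $t^{\lambda(\mu)}$. It multiplies $B_i$ by $t$ and $B_{\tau i}$ by $t^{-1}$, and fixes the rest of $\G$. It also fixes each $\Upsilon_j$ and commutes with each $T_{\bs_j}$, so it commutes with each $\TT^\diamond_j$ by \eqref{eq:inter}.

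We may therefore replace $\phi$ by $\phi\delta$ without changing any $\TT_j$. Do this for each such pair. As $t^2=\pm\sqrt{(-1)^n}$, the new $\phi$ multiplies every generator by a unit of $\A'$. By Proposition~\ref{prop:criterion}(1), it identifies the two integral forms, and the theorem follows.
\end{proof}

\subsection{PBW basis for $\Ui_{\A'}$}
Fix a reduced expression in $W$ of each $\bs_i$, and let $F_{i,\gamma}$, for $\gamma\in\cR^+(\bs_i)$, be its root vectors. Proposition~\ref{prop:criterion}(2), applied to the diagram $\I_{\bullet,i}$, provides elements
\begin{equation}\label{eq:rankone}
B_{i,\gamma}\in\Ui_i\cap\U_{\A'}\qquad\text{with}\qquad\lt(B_{i,\gamma})=F_{i,\gamma}.
\end{equation}
We fix any elements with these two properties.

Let $\bbw_0=\bs_{i_1}\cdots\bs_{i_\ell}$ be a reduced expression in $W^\circ$, and put $w_{\le k}=\bs_{i_1}\cdots\bs_{i_k}$. Each $\beta\in\cR^+(\bbw_0)$ equals $w_{\le k-1}(\gamma)$ for a unique $k$ and $\gamma\in\cR^+(\bs_{i_k})$. Its root vector in $\U^-$ is $F_\beta=T_{w_{\le k-1}}(F_{i_k,\gamma})$. Following \cite{LYZ24}, define
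\[
B_\beta=\TT_{i_1}\cdots\TT_{i_{k-1}}(B_{i_k,\gamma}).
\]
By Theorem~\ref{thm:braid}, $B_\beta\in\Ui_{\A'}$. The next lemma, a version of \cite[Lemma 4.2]{LYZ24}, shows that $\lt(B_\beta)$ is $F_\beta$ up to a unit.

\begin{lemma}\label{lem:lt}
For each $\beta\in\cR^+(\bbw_0)$, we have $\lt(B_\beta)\in(\A')^\times F_\beta$. For the distinguished signs, $\lt(B_\beta)=F_\beta$.
\end{lemma}

\begin{proof}
Take first the distinguished signs. Put $d_m=d\circ w_{\le m}$, and let $\lt_m$ be the leading term for the grading by $d_m$. From $d\theta=-d$ we get $d_m\theta=-d_m$. Hence $d_m$ vanishes on $\Z\bI$, and $d_m(\alpha_i)=d_m(\alpha_{\tau i})$ for $i\in\wI$. Also $d_{m-1}(\alpha_{i_m})>0$, because $w_{\le m-1}(\alpha_{i_m})\in\cR^+\setminus\cR_\bullet^+$. Therefore
\begin{equation}\label{eq:prop}
d_{m-1}\text{ is a positive multiple of $d$ on }\Z\I_{\bullet,i_m}.
\end{equation}
In particular, all terms of $\Upsilon_{i_m}-1$ have negative $d_{m-1}$-degree. So \eqref{eq:inter} gives
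\[
\lt_{m-1}\big(\TT_{i_m}^{-1}x\big)=\lt_{m-1}\big(T_{\bs_{i_m}}^{-1}x\big)=T_{\bs_{i_m}}^{-1}\big(\lt_m x\big)\qquad(0\ne x\in\Ui).
\]
For nonzero $y\in\Ui_{i_k}$ we have $\lt_{k-1}(y)=\lt(y)$ by \eqref{eq:prop}. Iterating, we find
\[
\lt\big(\TT_{i_1}^{-1}\cdots\TT_{i_{k-1}}^{-1}y\big)=T_{\bs_{i_1}}^{-1}\cdots T_{\bs_{i_{k-1}}}^{-1}(\lt y).
\]
The expansion used in \eqref{eq:lt} shows that $\lt\circ\,\sigma^\imath=\sigma\circ\lt$ on $\Ui$. Moreover, $\sigma^\imath$ preserves $\Ui_{i_k}$, and $\sigma T_{\bs_i}^{-1}\sigma=T_{\bs_i}$ since $\bs_i$ is an involution. Conjugating by $\sigma^\imath$ thus gives
\begin{equation}\label{eq:ltT}
\lt\big(\TT_{i_1}\cdots\TT_{i_{k-1}}y\big)=T_{w_{\le k-1}}(\lt y).
\end{equation}
Now take $y=B_{i_k,\gamma}$.

For the other signs, let $\phi$ be normalized as in the proof of Theorem~\ref{thm:braid}. If $\lt(x)$ is a weight vector in $\U^-$, then the coefficients $a_J$ in \eqref{eq:lt} are scalars, and the words that occur have the same weight. So $\phi^{\pm1}$ changes such a leading term only by a unit. Apply \eqref{eq:ltT} to $y=\phi^{-1}(B_{i_k,\gamma})$.
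\end{proof}

Fix a reduced expression of $\bw$. Let $F_\bullet^{\mathbf c}$ and $E_\bullet^{\mathbf d}$ be the ordered monomials in its root vectors $F_\gamma$ and $E_\gamma$, $\gamma\in\cR^+_\bullet$. Let $B^{\mathbf a}=\prod_\beta B_\beta^{a_\beta}$ and $F^{\mathbf a}=\prod_\beta F_\beta^{a_\beta}$, in the order on $\cR^+(\bbw_0)$ given by the expression of $\bbw_0$.

\begin{theorem}\label{thm:PBW}
For any choice of the reduced expressions and of the elements \eqref{eq:rankone}, the elements
\[
B^{\mathbf a}F_\bullet^{\mathbf c}E_\bullet^{\mathbf d}K_\mu\qquad\big(\mathbf a\in\N^{\cR^+(\bbw_0)},\ \ \mathbf c,\mathbf d\in\N^{\cR_\bullet^+},\ \ \mu\in Y^\imath\big)
\]
form an $\A'$-basis of $\Ui_{\A'}$.
\end{theorem}

\begin{proof}
Since $\bbw_0$ permutes the black simple roots, $T_{\bbw_0}$ permutes the $F_j$, $j\in\bI$, in the same way. So our expression of $\bbw_0$ extends to a reduced expression of $w_0=\bbw_0\bw$ whose PBW monomials in $\U^-$ are the $F^{\mathbf a}F_\bullet^{\mathbf c}$. By Proposition~\ref{prop:DCP}, the elements $F^{\mathbf a}F_\bullet^{\mathbf c}E_\bullet^{\mathbf d}K_\mu$ then form a homogeneous $\A'$-basis of $\U_P\cap\U_{\A'}$.

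The elements in the statement lie in $\Ui_{\A'}$. By Lemma~\ref{lem:lt}, their leading terms are this basis up to units, so they are linearly independent. If $0\ne x\in\Ui_{\A'}$, then $\lt(x)\in\U_P\cap\U_{\A'}$ by \eqref{eq:lt}. Subtracting an $\A'$-combination of our elements therefore gives either $0$ or an element of lower top degree. This process stops, because $\U_P$ is zero in negative degrees.
\end{proof}

Theorems~\ref{thm:braid} and \ref{thm:PBW} together prove Theorem~\ref{thm:1}.

\begin{remark}
The particular basis in \cite[Theorem 3.11]{SZ25} is an instance of Theorem~\ref{thm:PBW}. Its rank one vectors are the rescaled vectors of \cite[Section 3]{LYZ24}, which lie in $\Ui_i$ and have leading terms $F_{i,\gamma}$. By their definition, they are built from the $B_j$ using the operators $T_j^{-1}$ for $j\in\bI$, the quotients \eqref{eq:qcom}, powers of $q^{1/2}$ and, in doubly laced types, the scalar $[2]^{-1}$. All of these preserve $\U_{\A'}$, so \eqref{eq:rankone} holds.
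\end{remark}

\section{The Poisson algebra and its braid group symmetries}\label{sec:poisson}

Let $\Z'\subset\C$ be the image of $\A'$ under $q^{1/2}\mapsto1$, and put $\cP=\Z'\otimes_{\A'}\Ui_{\A'}$. Since $\Ui_{\A'}$ is closed, $\cP$ is commutative and $\{\cdot,\cdot\}$ induces a Poisson bracket on it. By \cite[Theorem 1 and Proposition 3.2]{So24}, $\C\otimes_{\Z'}\cP$ is the coordinate ring of the affine Poisson variety $K^\perp\backslash G^*$. Here $K^\perp$ is the coisotropic subgroup of $G^*$ attached to the symmetric pair.

\begin{theorem}\label{thm:poisson}
The algebra $\cP$ is a polynomial ring over $\Z'[Y^\imath]$ in the images of the $B_\beta$, $F_\gamma$ and $E_\gamma$, for $\beta\in\cR^+(\bbw_0)$ and $\gamma\in\cR^+_\bullet$. The $T_j$, $j\in\bI$, and the $\TT_i$, $i\in\wI$, induce actions of $\mathrm{Br}(W_\bullet)\rtimes\mathrm{Br}(W^\circ)$ by Poisson automorphisms on $\cP$ and on $K^\perp\backslash G^*$.
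\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:PBW}. By \cite[Theorem 9.10]{WZ23}, the given operators define an action of this semidirect product of braid groups on the algebra $\Ui$. The action preserves $\Ui_{\A'}$, by Proposition~\ref{prop:DCP} for the $T_j$ and by Theorem~\ref{thm:braid} for the $\TT_i$. Algebra automorphisms respect $\{\cdot,\cdot\}$, so the action descends to the Poisson algebra $\cP$, and hence to $\operatorname{Spec}(\C\otimes_{\Z'}\cP)$.
\end{proof}

\end{document}
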